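\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rk}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}\newcommand{\LL}{\mathbb L}
\newcommand{\IC}{\mathcal{IC}}\newcommand{\BPS}{\mathcal{BPS}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[DT invariants of deformed small crepant resolutions]{Donaldson--Thomas invariants of noncommutative deformations of toric small crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the product formula of Morrison and Nagao, in the Hodge realization, to every potential obtained from the toric one, or from its $q$-deformation away from roots of unity, by adding terms of higher order.
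\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix $N_0>0$ and $N_1\ge0$, and put $N=N_0+N_1$. Each toric crepant resolution $\mathcal Y_\sigma$ of $\{XY=Z_0^{N_0}Z_1^{N_1}\}$ is derived equivalent to the Jacobian algebra of a quiver with potential $(Q_\sigma,w)$. Generalizing \cite{BBS,MMNS}, Morrison and Nagao \cite{MN} wrote its motivic Donaldson--Thomas (DT) series as a product over the positive roots of the affine root system with $N$ nodes of type $A$.

\smallskip

Adding terms to $w$ deforms the Jacobian algebra. Some of the deformed algebras still resolve a commutative threefold, while others are quantizations. The following was known about their DT series.
\begin{itemize}
\item For commutative deformations, Davison and Meinhardt \cite{DM1} treated $(0,-2)$-curves, and van Garderen \cite{vG} proved vanishing results governed by root systems.
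\item Cazzaniga, Morrison, Pym and Szendr\H oi \cite{CMPS} computed the series of the $q$-deformed potential for the conifold and for $N_1=0$, and that of the Jordan deformation of $\C^3$. They observed that the answer is always the plethystic exponential of a rational function.
\item Davison and P\u adurariu \cite{DP} extended dimensional reduction to quasi-homogeneous perturbations that do not involve the arrows of a cut.
\end{itemize}
These methods need either a commutative threefold or a potential that is linear in some arrows. Here we allow an arbitrary perturbation of higher order, for every $N_0$, $N_1$ and $\sigma$. No cut, homogeneity or genericity is assumed, and the critical loci may be non-isolated.

\smallskip

We use the BPS sheaves of \cite{DM2}. The proof has three parts.
\begin{itemize}
\item Degenerating to the toric potential shows that only roots contribute, and splits each invariant into contributions of toric charts (\S\ref{s:DT}, \S\ref{s:general}).
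\item On a chart, a microlocal Morse lemma eliminates the traceless parts of the matrices and leaves a function of three variables, an effective superpotential in the language of physics. We show that the relevant class of its vanishing cycles does not depend on the size of the matrices (\S\ref{s:special}). The inputs are Davison's description of the BPS sheaves of $\C^3$ \cite{D} and an equisingularity criterion in the style of Teissier \cite{Te}.
\item For real roots we solve the equations of the critical locus along a string module, uniformly in its length (Appendix). The last step uses the Skolem--Mahler--Lech theorem, as Arnold did for intersection multiplicities \cite{Ar}.
\end{itemize}

\section*{Main result}

Let $w_q$ be $w$ with one of its terms multiplied by $q\in\C^*$. A \emph{positive grading} assigns integer degrees to the arrows of $Q_\sigma$ so that $w$ is homogeneous and all cycles have positive degree. A potential $V$ is \emph{of higher order} if, for some positive grading, all its cycles have degree greater than $\deg w$. For a given grading this excludes only finitely many cycles.

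Put $W=w_q+V$, and let $A_U^W(y)$ be its universal DT series (\S\ref{ss:BPS}). It counts modules near the nilpotent ones, and its coefficients lie in the completed Grothendieck ring of monodromic mixed Hodge structures. If $W$ is homogeneous for a positive grading, it is the Hodge realization of the motivic series of \cite{MN,CMPS}.

For a positive root $\alpha$ we set
\[
A^\alpha(y):=\Exp\left(\frac{-\LL^{-1/2}\,\Omega^\alpha}{1-\LL^{-1}}\,y^\alpha\right),
\]
where $\Omega^\alpha$ is given as follows. Odd and even real roots are defined in \S\ref{ss:quiver}.
\begin{itemize}
\item For an odd real root, $\Omega^\alpha:=1$.
\item For an even real root there is a unique nilpotent stable module of dimension $\alpha$. Its deformation ring is $\C[[z]]/(z^{k_\alpha-1})$ with $2\le k_\alpha\le\infty$, where $z^\infty:=0$. Put
\[
\Omega^\alpha:=[\operatorname{crit}(z^{k_\alpha}\colon\A^1\to\A^1)]_{\rm vir}.
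\]
The Appendix gives a recursion that computes $k_\alpha$.
\item For an imaginary root $n\delta$ put, \emph{independently of $n$},
\[
\Omega^{n\delta}:=\Omega(W):=[H^*_C(D,\phi_{\tr W}\IC_D)].
\]
Here $D$ is the smooth toric variety of representations of $Q_\sigma$ of dimension $\delta=(1,\dots,1)$ generated at the vertex $0$, and $C$ is the chain of rational curves formed by the nilpotent ones. On $D$, the function $\tr W$ is $W$ with commuting arrows.
\end{itemize}

\begin{thm}\label{main}
Let $V$ be of higher order, and suppose that $q=1$ or that $q$ is not a root of unity. Then
\[
A_U^W(y)=\prod_{\alpha\in\Delta_+}A^\alpha(y).
\]
For each even real root $\alpha$, the sequence $(k_{\alpha+n\delta})_{n\ge0}$ is eventually constant.
\end{thm}

For $W=w$ we have $k_\alpha=\infty$ and $\Omega(w)=[\mathcal Y_\sigma]_{\rm vir}=-\LL^{1/2}(N-1+\LL)$, which gives the formula of \cite[Theorem 0.1]{MN}.

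\begin{rk}
None of the restrictions in the theorem can be dropped.
\begin{enumerate}
\item If $q\neq1$ is a root of unity, the factor of $n\delta$ depends on $n$, already for $N=1$ and $V=0$ \cite[Theorem 3.1]{CMPS}.
\item For $N=1$ and $V=x^2+y^2+z^2$, which is not of higher order, only $n=1$ contributes.
\item For $(N_0,N_1)=(2,0)$, $q=1$ and $V=ar_0^3+br_1^3$, one has $k_\alpha=3$ unless $a\alpha_0+b\alpha_1=0$, in which case $k_\alpha=\infty$. So the sequence need not be constant.
\end{enumerate}
We do not determine the imaginary factors at nontrivial roots of unity, and we do not lift the theorem to Chow motives.
\end{rk}

\section*{Corollaries}

Keep the hypotheses of Theorem \ref{main}. Summing geometric series gives the rationality observed in the examples of \cite{CMPS}.

\begin{cor}
There is a polynomial $P_W(y)$ such that
\[
A_U^W(y)=\Exp\left(\frac{-\LL^{-1/2}}{1-\LL^{-1}}\cdot\frac{P_W(y)}{1-y_0\cdots y_{N-1}}\right).
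\]
For the conifold quiver and any $W=a_1b_1a_2b_2-q\,a_1b_2a_2b_1+(\text{longer cycles})$, we have $P_W=y_0+y_1+\Omega(W)\,y_0y_1$.
\end{cor}

Let $Z^W_\zeta$ be the series of $\zeta$-stable modules framed at the vertex $0$, with the conventions of \cite{MN}, again counted near the nilpotent modules.

\begin{cor}\label{framed}
If $\zeta$ is orthogonal to no root, then
\[
Z^W_\zeta(y)=\prod_{\alpha\in\Delta_+,\ \zeta\cdot\alpha<0}
\frac{A^\alpha(-\LL^{1/2}y_0,y_1,\dots,y_{N-1})}{A^\alpha(-\LL^{-1/2}y_0,y_1,\dots,y_{N-1})}.
\]
\end{cor}

\section{Quivers with potential}

\subsection{The quiver and its roots}\label{ss:quiver}
Take a circle with vertices $k\in\Z/N$ and edges $i\in\{\frac12,\dots,N-\frac12\}$. The partition $\sigma$ gives $N_0$ edges the colour $0$ and $N_1$ edges the colour $1$. The quiver $Q=Q_\sigma$ has an arrow $h_i^+\colon i-\frac12\to i+\frac12$ and an opposite arrow $h_i^-$ for each edge. It has a loop $r_k$ at each vertex whose two edges have the same colour.

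Call each pair $\{h_i^+,h_i^-\}$ and each loop a \emph{block}, and give a loop the colour opposite to that of its edges. Round the circle, the blocks $G_m$ ($m\in\Z/2L$) alternate in colour. At the vertex where two consecutive blocks meet, each of them defines a cycle: $r_k$, $h_i^+h_i^-$ or $h_i^-h_i^+$. Up to sign, the potential of \cite{MN} is
\[
w=\sum_m(-1)^mG_mG_{m+1}.
\]
We write $J(W)$ for the Jacobian algebra of $W$.

The set $\Delta_+$ consists of the imaginary roots $n\delta$, $n\geq1$, and the real roots $\sum_{k=a}^be_{k\bmod N}$, where $a\le b$ and $N\nmid b-a+1$. Such a root is \emph{odd} if its ends, the edges $a-\frac12$ and $b+\frac12$, have different colours, and \emph{even} otherwise. This is the parity of the sum of its entries at the vertices without loops, which is the one used in \cite{MN}.

\subsection{The grading}\label{ss:grading}
Fix a positive grading for which $V=\sum c_\gamma\gamma$ is of higher order, and put $d=\deg w$. Let $P$ be the vector space with coordinates $c_\gamma$, and give $c_\gamma$ the negative degree $d-\deg\gamma$. Then $\tr W$ is homogeneous of degree $d$ as a function of the representation and of $c\in P$.

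The \emph{repelling set} of a fixed point of the resulting $\C^*$-action consists of the points that tend to it as $u\in\C^*$ tends to $\infty$. It lies in every invariant neighbourhood of the fixed point, and equivariant \'etale maps induce isomorphisms of repelling sets. The repelling set of $0\in P$ is $P$.

\subsection{Charts}\label{ss:charts}
Let $M^\theta_\alpha$ be the coarse space of $\theta$-semistable representations of $Q$. We take $\theta\in\alpha^\perp$ generic, so that stable factors have dimension proportional to $\alpha$. For multiples of roots we choose it as follows.

Let $\beta$ be a real root with ends $a-\frac12$ and $b+\frac12$. Put $h_i=h_i^-$ if $i\equiv b+\frac12$, and $h_i=h_i^+$ otherwise. The $h_i$ form an acyclic quiver. Let $E_\beta$ be its string module with basis $v_a,\dots,v_b$, on which $h_i$ moves basis vectors across the edges congruent to $i$. It is preprojective, hence a rigid brick, and so it is stable for some generic $\theta$ \cite[Theorem 6.1]{Sc}. Fixing the $h_i$ and letting the other arrows vary gives an open affine space $R_\beta\subset M_\beta^\theta$ with origin $E_\beta$.

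\begin{prop}\label{string}
The Hessian of $\tr w_q$ at $E_\beta$ has corank $0$ if $\beta$ is odd, and at most $1$ if $\beta$ is even. The repelling set of $E_\beta$ contains exactly one critical point of $\tr W$. The completed local ring of the critical scheme there is $\C$ if $\beta$ is odd, and $\C[[z]]/(z^{k_\beta-1})$ if $\beta$ is even. In the latter case $k_{\beta+n\delta}$ is eventually constant.
\end{prop}

The proof is in the Appendix.

For $n\delta$ choose $\theta$ so that the stable representations of dimension $\delta$ are those generated at $0$. The $j$-th chart of $M^\theta_{n\delta}$ is the locus where $h_i^+$ ($i<j$) and $h_i^-$ ($i>j$) are invertible. For $n=1$ these $N$ charts cover $D$, and we denote their origins by $S_j$.

Setting the invertible arrows equal to $1$ leaves a quiver with one vertex. Its loops are $x=h_j^+$, $y=h_j^-$, and one loop $g_1,\dots,g_{2L-1}$ for each of the other blocks. After rescaling,
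\[
w_q=yx\,g_1-g_1g_2+g_2g_3-\dots-q^{\pm1}g_{2L-1}\,xy .
\]
With $z=g_1$, $u_k=g_{2k}-q^{\pm1}xy$ and $u'_k=g_{2k+1}-g_{2k-1}$, this becomes
\begin{equation}\label{chart}
w_q=z(yx-q^{\pm1}xy)+\sum_{k=1}^{L-1}u_ku'_k .
\end{equation}
The elements $xy$, $z$, $u_k$, $u'_k$ have positive degree. Adding $\pm\epsilon$ to $\deg h^\pm_{1/2}$ and clearing denominators, we may assume that $x$ and $y$ have nonzero degree in every chart.

\begin{lem}\label{stable}
A nilpotent $\C^*$-fixed $\theta$-stable $J(w_q)$-module is one of the $E_\beta$ or $S_j$. Moreover $\Ext^1_{J(w_q)}(S_j,S_k)=0$ for $j\ne k$.
\end{lem}

\begin{proof}
Let $Z_c$ be the sum over the vertices of a block cycle of colour $c$. By the relations, $Z_c$ commutes with each arrow up to a nonzero scalar. It is therefore a homomorphism from any module to the same module with rescaled arrows. On a stable module it is zero or invertible, so on a nilpotent stable module it is zero.

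Modules killed by $Z_0$ and $Z_1$ are modules over the affine preprojective algebra $\Pi$. A stable $\Pi$-module has dimension $\delta$ or a real root \cite{BS}, and by \cite[Lemma 1]{CB}
\[
\dim\Ext^1_\Pi(E,E')=\hom(E,E')+\hom(E',E)-(\underline\dim E,\underline\dim E').
\]
Hence there is at most one stable module for each real root. The fixed points of $D$ are the $S_j$.

On an extension of $S_j$ by $S_k$, the element $Z_c$ induces a map from $S_j$ to a rescaling of $S_k$, which is isomorphic to $S_k$. This map is zero. So the extension is a $\Pi$-module, and it splits by the formula above.
\end{proof}

\section{Donaldson--Thomas invariants}\label{s:DT}

\subsection{Vanishing cycles}
We use monodromic mixed Hodge modules as in \cite[\S2]{DM2}. Intersection complexes $\IC$ are normalized to be self-dual, so $[H_c^*(\A^1,\IC)]=-\LL^{1/2}$. The vanishing cycle functor $\phi$ commutes with duality and with proper direct image, and it satisfies the Thom--Sebastiani theorem.

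For a function $f$ on a smooth variety and a subvariety $B$, put
\[
\{f\}_B:=[H^*_c(B,\phi_f\IC)].
\]
This is a realization of the motivic vanishing cycle \cite{DL}, \cite[\S3]{GLM}. So it depends only on the formal completion along $B$, it can be read off from an embedded resolution, and it does not change when $f$ is multiplied by a nonzero constant.

\subsection{Generating series}\label{ss:BPS}
Let $\pi\colon\mathfrak M_\alpha\to M_\alpha$ be the map from the stack of representations of $Q$ to its affine coarse space, and let $\iota$ be the inclusion of the origin of $M_\alpha$. We define
\[
A_U^W(y):=\sum_\alpha[\iota^!\pi_!\phi_{\tr W}\IC_{\mathfrak M_\alpha}]\,y^\alpha .
\]
If $W$ is homogeneous for a positive grading, $\iota^!$ may be replaced by $H_c^*(M_\alpha,-)$, and we obtain the usual series.

Put $\BPS^\theta_\alpha=\phi_{\tr W}\IC_{M^\theta_\alpha}$, where $\IC$ is understood to be zero if $Q$ has no stable representation of dimension $\alpha$. Since $Q$ is symmetric, the direct image of $\BPS^\theta_\alpha$ to $M_\alpha$ is $\BPS^0_\alpha$ (\cite[Theorems A, B]{DM2}, \cite[Lemma 4.7]{To}). The integrality theorem \cite[Theorem A]{DM2} therefore gives
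\begin{equation}\label{integrality}
A_U^W=\Exp\Big(\sum_{\alpha\ne0}\frac{-\LL^{-1/2}\,\Omega_\alpha}{1-\LL^{-1}}\,y^\alpha\Big),\qquad
\Omega_\alpha=[H_c^*(\mathrm{Nil},\BPS_\alpha^\theta)]^\vee .
\end{equation}
Here $\mathrm{Nil}\subset M^\theta_\alpha$ is the projective variety of nilpotent representations. We must show that $\Omega_\alpha=\Omega^\alpha$ for roots and $\Omega_\alpha=0$ otherwise.

\subsection{A Morse lemma}
Let $X$ be embedded in a smooth variety, and let $\Lambda$ be the singular support of $\IC_X$. We call $x$ a \emph{critical point} of a function $g$ if $dg(x)\in\Lambda$. By \cite[Theorem 2.10]{Ma}, this holds if and only if $x$ lies in the support of $\phi_{g-g(x)}\IC_X$. At an isolated critical point, the dimension of the stalk of this sheaf is the intersection number of the characteristic cycle with the graph of $dg$. If it is $1$, we call $x$ a \emph{Morse point}.

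\begin{lem}\label{morse}
Let $S$ be smooth, and let $F$ be a function on a variety \'etale over $X\times S$. Let $Z$ be the set of points $(x,s)$ such that $x$ is a Morse point of $F(\cdot,s)$. Then $Z$ is open in the relative critical set and \'etale over $S$, and $f=F|_Z$ satisfies $df=d_sF$. Near $Z$,
\[
\phi_F\IC\cong\mathcal L\otimes\phi_f\IC_Z,
\]
where $\mathcal L$ is a rank one local system on $Z$ of Hodge type $(0,0)$.
\end{lem}

\begin{proof}
At a Morse point, $\Lambda$ is smooth, has multiplicity one and is transverse to the graph. The implicit function theorem gives the assertions on $Z$. The tautological one-form vanishes on the conic Lagrangian $\Lambda$, so $df=d_sF$.

After \'etale base change and shrinking, $Z\to S$ is an isomorphism and there are no other relative critical points. Put $G=F-f$, so that $G$ and $d_sG$ vanish on $Z$. Apply Thom--Sebastiani to $G(x,s)+f(s')$ and restrict to $s=s'$. Base change gives a canonical morphism
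\[
\phi_G(\IC_X\boxtimes\Q_S)\otimes\phi_f\Q_S\longrightarrow\phi_F(\IC_X\boxtimes\Q_S).
\]
We check on the underlying sheaves, near $(x_0,s_0)\in Z$, that it is invertible.

Choose a closed Milnor ball for $G(\cdot,s_0)$, and then a small disc $T\ni0$ and a small ball $S'\ni s_0$. The fibres of $G(\cdot,s)$ over $T$ are transverse to the boundary sphere, in the stratified sense, for all $s\in S'$. Let $K$ be the direct image from the ball under the proper map $(G,s)$ to $T\times S'$. By \cite[Proposition 5.4.4]{KS} and $d_sG|_Z=0$, the covectors in the singular support of $K$ have no $ds$-component. So $K$ is pulled back from $T$.

All the vanishing cycles above are supported on $Z$, which embeds in $T\times S'$. They may thus be computed from $K$, with $G$ replaced by the coordinate $g$ of $T$. Neither $K$ nor $g+f(s')$ depends on $s$, so restriction to $s=s'$ commutes with $\phi$. This also shows that the first factor is a local system. Its fibres are one-dimensional and self-dual, hence of type $(0,0)$.
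\end{proof}

The repelling sets on which we use $\mathcal L$ are contractible, so we omit it from now on.

\begin{lem}\label{elim}
Let $R'\oplus R''$ be the representation space of a union of two symmetric quivers on the same vertices, with gauge group $\mathsf G$. Let $F$ be an invariant function, possibly depending on parameters. Suppose that at the origin its derivative $d''F$ along $R''$ vanishes and its Hessian along $R''$ is nondegenerate. Then the quotient of $\{d''F=0\}$ is an \'etale neighbourhood of the origin of $R'/\!/\mathsf G$, and near the origin $\phi_F\IC$ may be computed on this neighbourhood.
\end{lem}

\begin{proof}
The first claim is Luna's fundamental lemma. Lemma \ref{morse}, with $X=R''$, identifies the vanishing cycle sheaves on the two stacks. Up to a twist, $\phi_F\IC$ on a coarse space is the perverse cohomology in degree $-1$ of $\pi_!\phi_F\IC$, because $\phi_F$ commutes with $\pi_!$ \cite[\S4]{DM2}.
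\end{proof}

Apply this to a Luna slice at a polystable $J(W)$-module $E=\bigoplus E_i^{m_i}$, taking for $R'$ the kernel of the Hessian. We find:
\begin{equation}\label{ext}
\parbox{0.85\textwidth}{If $E$ is a critical point of $\tr W$, then the $\Ext^1_{J(W)}$-quiver of the $E_i$ has a simple representation of dimension $(m_i)$.}
\end{equation}

\begin{prop}\label{fixed}
If $\tr W$ has a critical point $\xi\in\mathrm{Nil}\subset M^\theta_\alpha$, then $\alpha$ is a root. The point $\xi$ lies in the repelling set of $E_\alpha$ if $\alpha$ is real, and in that of some $S_j^{\oplus n}$ if $\alpha=n\delta$.
\end{prop}

\begin{proof}
The relative critical set in $M^\theta_\alpha\times P$ is closed and invariant, and $\mathrm{Nil}$ is projective. So $\lim_{u\to\infty}u\xi$ is a fixed critical point of $\tr w_q$, and in particular a polystable $J(w_q)$-module. By Lemma \ref{stable} it is $E_\beta^{\oplus m}$ or a sum of the $S_j$. In the first case the $\Ext^1$-quiver has at most one loop by Proposition \ref{string}, so $m=1$ by \eqref{ext}. In the second case it has no arrows between distinct vertices, so only one $S_j$ occurs.
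\end{proof}

\section{The universal DT series: a single chart}\label{s:special}

In this section the quiver has three loops and $w_q=xyz-q\,xzy$. The loops have degrees $d_1\neq0$ and $d_2\ge d_3>0$, with $d=d_1+d_2+d_3>0$. For $N>1$ it is essential to allow $d_1<0$.

Let $M_n=\mathfrak{gl}_n^3/\!/GL_n$. Let $V\in\C\langle x,y,z\rangle[[c]]$ be homogeneous of degree $d$ and zero at $c=0$. Assume that, for each $n$, its trace is the expansion of a regular function on an equivariant \'etale neighbourhood of the origin of $M_n\times P$. Once $c\in P$ is fixed, $V$ is a series of words of degree $>d$. Let $M_n^-$ be the repelling set of the origin. Thus $B:=M_1^-$ is a point if $d_1>0$, and the $x$-axis if $d_1<0$.

\begin{prop}\label{three}
If $q=1$ or $q$ is not a root of unity, the class $[H_c^*(M_n^-,\phi_{\tr(w_q+V)}\IC)]$ does not depend on $n$.
\end{prop}

\subsection{Step one: the effective potential}
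Write $M_n=M_n^0\times\A^3$, where $M_n^0$ parametrizes traceless triples and $p=\frac1n(\tr x,\tr y,\tr z)\in\A^3$. A \emph{chain} is a semisimple representation in which two loops vanish and the third has eigenvalues $t,qt,\dots,q^{n-1}t$.

\begin{lem}\label{origin}
The origin is a Morse point of $\tr w_q$ on $M_n^0$. If $q\ne1$, every critical point of $\tr w_q$ on $M_n$ is a chain.
\end{lem}

\begin{proof}
For $q=1$, the function $\tr w$ does not depend on $p$, and $\phi_{\tr w}\IC_{M_n}=\IC_{\{0\}\times\A^3}$ by \cite[Theorem 5.1]{D}. This is the claim.

Let $q$ not be a root of unity. On a simple $J(w_q)$-module each loop is zero or invertible, and taking determinants shows that at most one is invertible. So the simple modules are the points of the axes. The Fitting decomposition for any loop is a decomposition of modules. By \eqref{ext}, a nonzero critical point therefore has, say, $x$ invertible and $y=z=0$.

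The Hessian there pairs $y_{ab}$ with $z_{ba}$, with coefficient $x_a-qx_b$. By \eqref{ext} again, the eigenvalues of $x$ form a progression $tq^i$. Give the eigenspace of $tq^i$ weight $i$, and give $y,z$ weights $1,-1$. The kernel of the Hessian on the slice is the fixed space of this symmetry. Thus the function produced by Lemma \ref{elim} is the restriction of $\tr w_q$. After rescaling the arrows, it is $\tr w$ on a proper interval of vertices of a quiver $Q_\sigma$ with $N_1=0$. By Proposition \ref{fixed} the multiplicities form a root, so they are all $1$, and the critical point is a chain.

Suppose now that $\tr w_q|_{M^0_n}$ has a nonzero critical point. The critical set is closed and stable under $(\C^*)^3$, so it contains a one-dimensional orbit. On this orbit, the words with nonzero trace have proportional exponents. Its points are critical on $M_n$ for some $\tr(w_q-\lambda_1x-\lambda_2y-\lambda_3z)$, so $xy-qyx=\lambda_3$. If $\lambda_3\ne0$, then $\tr xy\neq0$, and hence $x$ is nilpotent. This contradicts
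\[
x^ky-q^kyx^k=(1+q+\dots+q^{k-1})\lambda_3x^{k-1}
\]
for the least $k$ with $x^k=0$. By symmetry $\lambda=0$. But a nonzero chain is not traceless.

The set of $q\in\C^*$ for which there is no nonzero critical point is Zariski open, and it contains $1$. The intersection number at the origin is constant on it, so it equals $1$.
\end{proof}

Apply Lemma \ref{morse} with $X=M_n^0$ and $S=\A^3\times P$, and put $f_n=\frac1n\tr(w_q+V)|_Z$. The repelling set of the origin in $Z$ is $B\times P$, and it contains all relative critical points in $M_n^-\times P$. So for fixed $c$ the class in Proposition \ref{three} is $\{f_n\}_B$.

Put $\omega=(1,1,1)$ and expand $f_n$ in the coefficients of the words of $V$. Equivariance under $(\C^*)^3$ gives:
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{The product of the coefficients of words with exponents $m_1,\dots,m_k$ can occur in $f_n$ only with the monomial of exponent $\omega+\sum(m_i-\omega)$.}
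\end{equation}
Since $df=d_sF$, the part linear in $V$ is $\frac1n\tr V$, evaluated on the Morse locus of $w_q$.

\subsection{Step two: the case $q=1$}
Carry out Step one for $w+sV$, with $s\in\A^1$ of degree zero, and write the effective potential as $s\,h(p,s)$. Then $h$ is regular on an \'etale neighbourhood of $B\times\A^1$. It equals $f_1$ at $s=0$ and $f_n$ at $s=1$. From $\partial_s(sh)=\frac1n\tr V$ we get
\begin{equation}\label{ds}
s^2\,\partial_sh=-\tfrac1n\tr w\quad\text{on }Z.
\end{equation}

Translations preserve $\tr w$. Call a point of $B$ \emph{good} if, after it is translated to the origin, there are positive integer weights $a_1,a_2,a_3$ for which every word of $V$ has weight greater than $|a|=\sum a_i$. At such a point put $A=a_1a_2a_3$ and $\rho=(\sum|p_i|^{2A/a_i})^{1/2A}$.

\begin{lem}\label{key}
If the origin is good, then $h(0,s)=0$, and near each $(0,s_0)$
\[
|\partial_sh|\le\mathrm{const}\cdot\max_i\rho^{a_i}|\partial_{p_i}h|.
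\]
\end{lem}

\begin{proof}
Put $V_t=t^{-|a|}V(t^{a_1}x,t^{a_2}y,t^{a_3}z)$. Its trace is analytic in $t$ and vanishes at $t=0$. The Morse point of $w+sV_t$ over $p$ rescales to the point of $Z$ over $(t^ap,s)$: this is true for $s=0$, and the Morse locus is \'etale. So the function attached to $V_t$ is $t^{-|a|}h(t^ap,s)$. In particular $h(0,s)=0$.

The inequality is a statement of integral dependence. It suffices to test it on analytic arcs $(p(t),s(t))$ through $(0,s_0)$ on which neither $p$ nor $s$ is identically zero. Reparametrize the arc, permute the loops and multiply the weights by an integer. We may then assume $p_i=t^{a_i}\tilde p_i$, with $\tilde p$ analytic and $\tilde p_1(0)=1$.

Let $\xi(t)$ be the Morse point of $w+sV_t$ over $\tilde p(t)$; note that $\xi(0)$ is scalar. It is a critical point on $M_n$ of $\tr(w+sU)$, where
\[
U=V_t-\lambda_1x-\lambda_2y-\lambda_3z,\qquad\lambda_i=t^{a_i-|a|}\partial_{p_i}h\in(t).
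\]
By \eqref{ds}, we must prove that $\tr w(\xi)\in s^2(\lambda_1,\lambda_2,\lambda_3)$ in $\C\{t\}$. Fix $e\ge1$ and write $(\lambda_1,\lambda_2,\lambda_3,t^e)=(t^l)$. It is enough to prove $\tr w(\xi)\in(s^2t^l)$ for every $e$.

\smallskip\noindent\emph{A change of variables.} Let $\tau=x^{1/a_1}$, defined for matrices with spectrum near $1$. For polynomials $\gamma_i(u)$ divisible by $u^{a_i}$, put
\[
y'=y-t^{-a_2}\gamma_2(t\tau),\qquad z'=z-t^{-a_3}\gamma_3(t\tau).
\]
This is a local automorphism of $M_n$, so it preserves critical points. It preserves $\tr w$, since $\tau$ commutes with $x$. On $\xi$ we have $\tr\tau^k\equiv n\bmod t$. Hence the coefficients of the $\gamma_i$ can be chosen one by one so that $\tr y'$ and $\tr z'$ vanish on $\xi$ modulo $t^e$. A further translation by multiples of $t^e$ makes them vanish exactly.

Write $U=U_{\le1}+U_{\ge2}$ according to the degree in $(y',z')$. Modulo $t^l$ and up to cyclic rotation,
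\[
U_{\le1}=t^{-|a|}\big(b_1(t\tau)+t^{a_2}b_2(t\tau)\,y'+t^{a_3}b_3(t\tau)\,z'\big)
\]
for power series $b_i$ with constant coefficients. So for $m<l$ the coefficient of $t^m$ has the form
\begin{equation}\label{lead}
\kappa_1\tau^{m+|a|}+\kappa_2\tau^{m+|a|-a_2}y'+\kappa_3\tau^{m+|a|-a_3}z',\qquad\kappa_i\in\C.
\end{equation}
Unless it is zero, this expression has nonzero gradient at $(1,0,0)$.

\smallskip\noindent\emph{The estimate.} Let $m=\min(l,\ord_tU_{\le1})\ge1$, and write $U=t^mU_1+tU_2$ with $t^mU_1=U_{\le1}$. Let $\Phi(p,\epsilon_1,\epsilon_2,t)$ be the effective potential of $w+\epsilon_1U_1+\epsilon_2U_2$ in the new variables. It equals $\epsilon_1U_1(p)+\epsilon_2U_2(p)$ modulo $(\epsilon_1,\epsilon_2)^2$. The family $u^{-2}U_2(x,uy',uz')$ is regular at $u=0$. Hence so is $u^{-2}\Phi(p_1,up_2,up_3,0,\epsilon_2,t)$, that is,
\[
\Phi\in(\epsilon_1)+(p_2,p_3)^2 .
\]
On the axis $p_2=p_3=0$, and modulo $\epsilon_1(\epsilon_1,\epsilon_2)$, it follows that
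\[
\nabla_p\Phi\equiv\epsilon_1\nabla U_1,\qquad
\tfrac1n\tr w=\Phi-\epsilon_1\partial_{\epsilon_1}\Phi-\epsilon_2\partial_{\epsilon_2}\Phi\equiv0 .
\]
The point $\xi$ lies over this axis, with $\epsilon_1=st^m$ and $\epsilon_2=st$, and $\nabla_p\Phi=0$ there. The first congruence gives $\nabla U_1(1,0,0)=0$ at $t=0$. By \eqref{lead} this forces $m=l$. The second congruence then gives $\tr w(\xi)\in(s^2t^l)$.
\end{proof}

\begin{lem}\label{top}
If $p_0\in B$ is good, then $\phi_h\Q$ is locally constant along $\{p_0\}\times\A^1$, and for each $s$ the base change map to $\phi_{h(\cdot,s)}\Q$ is an isomorphism at $p_0$.
\end{lem}

\begin{proof}
Take $p_0=0$. Let $\Lambda_h$ be the set of limits, over $h^{-1}(0)$, of multiples of $dh$ taken at points with $h\neq0$. It is conic and isotropic, and its covectors $(\eta_p,\eta_s)$ satisfy the inequality of Lemma \ref{key}.

We claim that near $(0,s_0)$, and for $p\ne0$, none of them has $\operatorname{Re}\eta_p=d\log\rho$. Otherwise the curve selection lemma gives a real arc of such covectors whose base points tend to $(0,s_0)$. Along it, isotropy gives $(\log\rho)'+\operatorname{Re}(\eta_ss')=0$. The second term is bounded by the inequality, while the first is unbounded. This proves the claim.

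Hence there are $\epsilon>0$ and a disc $S'\ni s_0$ with the following property. For each $0<\epsilon'<\epsilon$ and all sufficiently small $\nu\ne0$, the function $s$ is a submersion on $\{h=\nu,\ \rho\le\epsilon,\ s\in S'\}$, and $(\rho,s)$ is a submersion on the part where $\rho\ge\epsilon'$. By Ehresmann's theorem this set fibres trivially over $S'$, and shrinking $\epsilon$ to $\epsilon'$ does not change its homotopy type. So the natural inclusions identify the cohomology of the Milnor fibres of $h$ at $(0,s)$ and of $h(\cdot,s)$ at $0$, for all $s\in S'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three} for $q=1$]
Suppose first that every point of $B$ is good, as it is when $d_1>0$. Then $K=\phi_h\Q|_{B\times\A^1}$ is constant on the fibres of $\mathrm{pr}\colon B\times\A^1\to B$. So $K\to\mathrm{pr}^!\mathrm{pr}_!K$ is an isomorphism, and $K$ is pulled back from $B$ as a complex of Hodge modules. Restricting to $s=0$ and $s=1$ gives $\{f_n\}_B=\{f_1\}_B$.

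Now let $d_1<0$, and list the words of degree $>d$ by their degree in $(y,z)$. There are none of degree $0$, and those of degree $1$ can only be $y$ and $z$. Their traces are functions of $p$, so they pass unchanged into $f_n$ and affect nothing else. The rest of $f_n$ lies in $(y,z)^2$ by \eqref{rule}. If $y$ or $z$ occurs in $V$, we thus have $\{f_n\}_B=0$ for all $n$.

Otherwise, the part of $V$ quadratic in $(y,z)$ is
\[
V_2=\kappa z^2+\kappa'yz+(\text{words in $x,y$ quadratic in $y$}),
\]
and by \eqref{rule} it determines the quadratic part $f_{n,2}$ of $f_n$. If $\kappa\neq0$, then $d_2-d_3<-d_1$, so these words contain $x$ at most once. A linear change of $z$ then gives $V_2=\kappa z^2+(\gamma_0+\gamma_1x)y^2$. There are three cases.
\begin{enumerate}
\item $V_2$ involves at most one of $y$ and $z$. Give that loop weight $7$, the other one weight $5$, and $x$ weight $1$. Every point of $B$ is then good.
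\item $\kappa=0$ and $\kappa'\ne0$. By \eqref{rule}, $f_{n,2}\equiv\kappa'yz$ modulo $y^2$.
\item $\kappa\ne0$ and $(\gamma_0,\gamma_1)\ne0$. By \eqref{rule}, $f_{n,2}-f_{1,2}$ is a linear combination of $\kappa\gamma_1yz$ and $\kappa\gamma_1^2y^2$.
\end{enumerate}
In the last two cases, $f_{n,2}$ and $f_{1,2}$ are isomorphic families of quadratic forms over $B$, up to a translation of $B$, and their discriminant has at most a simple zero. So the blow-up of $B$ is an embedded resolution near $B$. The formula of Denef and Loeser for $\{f_n\}_B$ then involves only $f_{n,2}$, and the result follows.
\end{proof}

\subsection{Step three: the case $q\neq1$}
By \eqref{rule}, the effective potential of $w_q$ is $A_nxyz$ for a constant $A_n$. By Lemma \ref{origin} its critical points are chains, so $A_n\neq0$. On its Morse locus, $\tr y^k$ is a multiple of $p_2^k$. Evaluation on a chain shows that the multiple is nonzero, since $\sum_{i<n}q^{ik}\ne0$. The same holds for $x$ and $z$.

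In $J(w_q)$ modulo commutators, moving one $x$ round the word $x^iy^jz^k$ multiplies it by $q^{\pm(j-k)}$, and similarly for $y$ and $z$. So this space is spanned by the powers of $x$, $y$, $z$ and $xyz$. Homogeneous substitutions, made order by order in $c$, therefore bring $w_q+V$ to the form
\[
w_q+P_0(xyz)+P_1(x)+P_2(y)+P_3(z).
\]
Put $k_i=\ord P_i$ for $i=1,2,3$.

These substitutions do not change $\{f_n\}_B$. Indeed, an infinitesimal substitution changes $F=\tr(w_q+V)$ by $\zeta F$, for a vector field $\zeta$ on $M_n$. The flow of $\zeta$ preserves $\IC$, so $\zeta$ is annihilated by $\Lambda$. On $Z$ this gives $\frac1n\zeta F=\sum\zeta(p_i)\,\partial_{p_i}f_n$. So $f_n$ changes by a homogeneous coordinate change of the same order in $c$. The composite of these changes converges on the formal neighbourhood of $B$.

Let $\mathsf S$ be the semigroup generated by the vectors $m-\omega$, where $m$ runs through the exponents occurring in $P_0,\dots,P_3$. Its generators have positive degree. By \eqref{rule}, the exponents of $f_n-A_nxyz$ lie in $\omega+\mathsf S$. Using the derivatives of $xyz$, remove all mixed monomials other than $xyz$, in order of increasing degree. The exponents stay in $\omega+\mathsf S$, and each new term involves at least two generators.

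A generator that does not come from $P_2$ has second entry at most its first. So a pure power of $y$ in $\omega+\mathsf S$ involves a generator from $P_2$. By degree, its exponent exceeds $k_2$ unless it comes from the single generator $y^{k_2}$, whose coefficient is nonzero. The same applies to $x$ and $z$. Hence $f_n$ is formally equivalent to
\[
A_nxyz+\tilde P_1(x)+\tilde P_2(y)+\tilde P_3(z),\qquad\ord\tilde P_i=k_i .
\]

If $d_1<0$, then $P_1=0$, and multiplying the coordinates by units gives $xyz+y^{k_2}+z^{k_3}$. If $d_1>0$, then $\sum1/k_i<1$ and the function is Newton nondegenerate. A toric resolution shows that only $xyz$ and the leading terms of the $\tilde P_i$ matter. Their coefficients become $1$ after rescaling the variables and the function. In both cases $\{f_n\}_B$ depends only on the $k_i$. This completes the proof of Proposition \ref{three}.\qed

\section{The universal DT series: general case}\label{s:general}

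\begin{proof}[Proof of Theorem \ref{main}]
We evaluate $\Omega_\alpha$ in \eqref{integrality}. By Proposition \ref{fixed}, it vanishes unless $\alpha$ is a root.

Let $\alpha$ be real. By Propositions \ref{fixed} and \ref{string}, $\tr W$ has exactly one nilpotent critical point on the smooth variety $M^\theta_\alpha$. Near this point it is a nondegenerate quadratic form if $\alpha$ is odd, and the sum of such a form and $z^{k_\alpha}$ if $\alpha$ is even. Thom--Sebastiani gives $\Omega_\alpha=\Omega^\alpha$. The assertion on $k_{\alpha+n\delta}$ is part of Proposition \ref{string}.

Let $\alpha=n\delta$. By Proposition \ref{fixed}, $\Omega_{n\delta}^\vee$ is the sum over the $N$ charts of the class of $H^*_c$ of the repelling set of $S_j^{\oplus n}$, with coefficients in $\BPS^\theta_{n\delta}$. Consider the $j$-th chart \eqref{chart}. The equations $\partial W/\partial u_k=\partial W/\partial u'_k=0$ determine $u_k$ and $u'_k$ by iteration, as elements of $\C\langle x,y,z\rangle[[c]]$. Substituting them gives a potential
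\[
z(yx-q^{\pm1}xy)+V_j
\]that is \emph{the same for all $n$}. By Lemma \ref{elim}, the trace of $V_j$ is regular on an equivariant \'etale neighbourhood of the origin, and the contribution of the chart may be computed there.

At most one of $x,y,z$ has negative degree. So, after permuting the loops and rescaling, we are in the situation of \S\ref{s:special}. By Proposition \ref{three} the contribution of each chart is independent of $n$. Therefore $\Omega_{n\delta}=\Omega_\delta=\Omega(W)$.
\end{proof}

\section{DT invariants with framing}

\begin{proof}[Proof of Corollary \ref{framed}]
Let $A^-_\zeta$ be the series of the modules all of whose Harder--Narasimhan factors have negative $\zeta$-slope. The argument of \cite{MMNS}, recalled in \cite[\S6]{MN}, gives
\[
Z^W_\zeta=\frac{A_\zeta^-(-\LL^{1/2}y_0,y_1,\dots,y_{N-1})}{A_\zeta^-(-\LL^{-1/2}y_0,y_1,\dots,y_{N-1})}.
\]
It uses only the Harder--Narasimhan factorizations for $Q$ and for the framed quiver. By \cite[Theorem B]{DM2} these hold for every potential, as identities on the affine coarse space, so we may apply $\iota^!$ to them. The integrality theorem for each slope, with Theorem \ref{main}, gives $A^-_\zeta=\prod_{\zeta\cdot\alpha<0}A^\alpha$.
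\end{proof}

\section{Appendix}

We prove Proposition \ref{string} simultaneously for the roots with ends $a-\frac12$ and $b+\frac12$, where $b=b_0+nN$, $0\le b_0-a<N-1$ and $n\ge0$.

\subsection*{The linear equations}
Let the $h_i$ act on the infinite string with basis $(v_k)_{k\in\Z}$. Call the matrix entry from $v_k$ to $v_{k'}$ \emph{forbidden} if $k\le b<k'$ or $k\ge a>k'$. Call a matrix \emph{admissible} if it has finitely many nonzero diagonals and its forbidden entries vanish. The admissible matrices form an algebra that contains the $h_i$ and maps onto $\operatorname{End}_\C(E_\beta)$.

Each block contains one free arrow, namely a loop or the arrow opposite to $h_i$. On $R_\beta$, the function $\tr w_q$ is a quadratic form in the free arrows. Let $H$ be the linear map that sends them to the corresponding cyclic derivatives of $w_q$.

Lift the blocks to a sequence indexed by $m\in\Z$. For $e\in N\Z$, let $\xi_{m,e}$ be the entry of the $m$-th free arrow from its source to its target shifted by $e$. Define $\eta_{m,e}$ in the same way for its cyclic derivative. Then $H\xi=\eta$ reads
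\begin{equation}\label{rec}
\pm\eta_{m,e}=\kappa_m\xi_{m+1,e}-\kappa_{m-1}\xi_{m-1,e},
\end{equation}
where $\kappa_m\in\{1,q\}$ is the absolute coefficient of $G_mG_{m+1}$, that is, its coefficient without the sign $(-1)^m$. For each $e$ this is a pair of first order recurrences, one for each parity of $m$. Given an admissible $\eta$, we look for an admissible $\xi$.

If $e\ne0$, forbidden entries occur at only one end of the string. Sources and targets are weakly increasing along the sequence $\dots,\xi_{m-1,e},\eta_{m,e},\xi_{m+1,e},\dots$, so its forbidden entries form an interval. We start the recurrence by setting one forbidden $\xi$ equal to zero, or any $\xi$ if none is forbidden. The solution is admissible.

If $e=0$, the forbidden unknowns are $\xi_{m_0,0}$ and $\xi_{m_1,0}$, where $m_0<m_1$ index the two ends. For an odd root they belong to different recurrences. So $H$ is surjective, and the Hessian is nondegenerate.

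For an even root they belong to the same recurrence, which imposes one linear condition on $\eta$. Let $\varepsilon$ have entries $q^{\pm l}$ in the positions $(m_0+1+2Ll,\,0)$ and zeros elsewhere. Exactly $n+1$ of these positions lie between $m_0$ and $m_1$, and we choose the sign so that they contribute equally to the condition. Then
\begin{equation}\label{system}
H\xi-\lambda\varepsilon=\eta,\qquad\xi_{m_0+1,0}=z
\end{equation}
has an admissible solution $(\xi,\lambda)$ for all $(\eta,z)$. On $E_\beta$ this is a square system, so it is invertible, and the corank of the Hessian is at most $1$.

\subsection*{The critical point}
For an odd root, the critical locus in $R_\beta\times P$ is \'etale over $P$ near the origin. Its repelling set therefore maps isomorphically to $P$.

For an even root, consider the locus where $\partial W=\lambda\varepsilon$ for some scalar $\lambda$. Near the origin it is \'etale over the space with coordinates $(z,c)$, and the critical scheme is cut out on it by $\lambda=0$. Both $z$ and $\lambda$ have the degree of a block cycle, which is positive. So the repelling set is $\{z=0\}\cong P$, and $\lambda$ vanishes on it. This gives the unique critical point, and
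\[
k_\beta=1+\ord_z\lambda .
\]

\subsection*{Dependence on $n$}
Let $\mathcal R=\C[n,q^{\pm n},(n+1)^{-1}]$, regarded as a ring of functions of $n\ge0$. Consider the families of admissible matrices, with a fixed finite set of nonzero diagonals, whose entries along each diagonal and each class $k=k_0+Nl$ lie in $\mathcal R[l,q^{\pm l}]$.

These families are closed under products. They are also closed under the solution of \eqref{system} given above. Indeed, that solution involves only summation over $l$, evaluation at $l=\mathrm{const}$ or $l=n+\mathrm{const}$, and division by $n+1$.

The series $\xi$ and $\lambda$ are obtained, order by order in $c$, by solving \eqref{system} with $\eta=-\partial V(\xi)$. By homogeneity, each power of $z$ in $\lambda$ receives finitely many contributions. So for fixed $c$
\[
\lambda=\sum_{k\ge1}\lambda_k(n)\,z^k,\qquad\lambda_k\in\mathcal R .
\]
If all $\lambda_k$ vanish identically, then $k_\beta=\infty$ for every $n$. Otherwise let $\lambda_k$ be the first that does not. Since $q=1$ or $q$ is not a root of unity, $\lambda_k$ vanishes on no arithmetic progression. By the Skolem--Mahler--Lech theorem it has finitely many zeros, and $k_\beta=k+1$ for all other $n$.\qed

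\begin{thebibliography}{MMNS}
\bibitem[Ar]{Ar} V.~I. Arnold, \emph{Bounds for Milnor numbers of intersections in holomorphic dynamical systems}, in Topological methods in modern mathematics, Publish or Perish, 1993.
\bibitem[BBS]{BBS} K.~Behrend, J.~Bryan and B.~Szendr\H oi, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. \textbf{192} (2013).
\bibitem[BS]{BS} G.~Bellamy and T.~Schedler, \emph{Symplectic resolutions of quiver varieties}, Selecta Math. \textbf{27} (2021).
\bibitem[CMPS]{CMPS} A.~Cazzaniga, A.~Morrison, B.~Pym and B.~Szendr\H oi, \emph{Motivic Donaldson--Thomas invariants of some quantized threefolds}, J. Noncommut. Geom. \textbf{11} (2017), arXiv:1510.08116.
\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000).
\bibitem[D]{D} B.~Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, J. Reine Angew. Math. \textbf{804} (2023).
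\bibitem[DM1]{DM1} B.~Davison and S.~Meinhardt, \emph{The motivic Donaldson--Thomas invariants of $(-2)$-curves}, Algebra Number Theory \textbf{11} (2017).
\bibitem[DM2]{DM2} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020).
\bibitem[DP]{DP} B.~Davison and T.~P\u adurariu, \emph{Deformed dimensional reduction}, Geom. Topol. \textbf{26} (2022), arXiv:2001.03275.
\bibitem[DL]{DL} J.~Denef and F.~Loeser, \emph{Geometry on arc spaces of algebraic varieties}, Progr. Math. \textbf{201} (2001).
\bibitem[vG]{vG} O.~van Garderen, \emph{Vanishing and symmetries of BPS invariants for cDV singularities}, arXiv:2207.13540.
\bibitem[GLM]{GLM} G.~Guibert, F.~Loeser and M.~Merle, \emph{Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink}, Duke Math. J. \textbf{132} (2006).
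\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem[Ma]{Ma} D.~Massey, \emph{Critical points of functions on singular spaces}, Topology Appl. \textbf{103} (2000), arXiv:math/9908104.
\bibitem[MMNS]{MMNS} A.~Morrison, S.~Mozgovoy, K.~Nagao and B.~Szendr\H oi, \emph{Motivic Donaldson--Thomas invariants of the conifold and the refined topological vertex}, Adv. Math. \textbf{230} (2012).
\bibitem[MN]{MN} A.~Morrison and K.~Nagao, \emph{Motivic Donaldson--Thomas invariants of toric small crepant resolutions}, arXiv preprint, 2011; Algebra Number Theory \textbf{9} (2015).
\bibitem[Sc]{Sc} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992).
\bibitem[Te]{Te} B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973).
\bibitem[To]{To} Y.~Toda, \emph{Gopakumar--Vafa invariants and wall-crossing}, J. Differential Geom. \textbf{123} (2023), arXiv:1710.01843.
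\end{thebibliography}
\end{document}
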